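\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MS}{E_{\mathrm{MS}}}
\newcommand{\AT}{E_{\mathrm{AT}}}
\newcommand{\lipa}{\operatorname{lip}_a}
\newcommand{\Lipc}{\mathrm{Lip}_c}
\newcommand{\res}{\mathbin{\llcorner}}
\numberwithin{equation}{section}

\begin{document}

\title[The Ambrosio--Tortorelli energy on metric measure spaces]{On the singular limit of the Ambrosio--Tortorelli energy on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gamma limit of the Ambrosio--Tortorelli energy is studied on a doubling metric measure space with a $(1,1)$-Poincar\'e inequality.
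It is shown to be a Mumford--Shah energy whenever interfaces have only two sides, which covers Carnot groups of every step.
Without this condition the limit may fail to exist, and optimal upper and lower bounds are given.
The space may vary with the small parameter; as a consequence, the Mumford--Shah problem is stable under collapse with Ricci curvature bounded below.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S1}

We consider the Ambrosio--Tortorelli energy on a metric measure space $(X,d,m)$. It has the form
\begin{equation}\label{AT}
 \AT^\varepsilon(u,v):=\int_X (v^2+\eta_\varepsilon)|\nabla u|^2\dd m
 +\int_X\Bigl\{\varepsilon|\nabla v|^2+\frac{(1-v)^2}{4\varepsilon}\Bigr\}\dd m,
\end{equation}
where $u$ and $v$ are locally Lipschitz, $0\le v\le1$, $|\nabla\cdot|$ is the slope, and $0\le\eta_\varepsilon=o(\varepsilon)$.
In a Euclidean domain, Ambrosio and Tortorelli \cite{AT1,AT2} proved that its Gamma limit as $\varepsilon\to0$ is the Mumford--Shah energy, the sum of the Dirichlet energy of $u$ and the area of its jump set $J_u$.

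The space $SBV$ and energies of Mumford--Shah type were introduced by Ambrosio, Miranda and Pallara \cite{AMP} on PI spaces, that is, complete doubling spaces with a $(1,1)$-Poincar\'e inequality.
Our question is whether \eqref{AT} still approximates such an energy there.
To our knowledge the limit has not been identified on general PI spaces, on Carnot groups of arbitrary step, or on $\mathrm{RCD}$ spaces.
The Euclidean proofs use slicing by straight lines, the rectifiability of $J_u$, and the regularity theory of \cite{DCL} for minimizers; see also \cite{CT}.
These tools are not available on a general PI space.

The answer depends on the number of sides of a jump.
Let $\HH$ be the Hausdorff measure of codimension one.
At $\HH$-almost every point of $J_u$, a bounded $BV$ function approaches finitely many values, and the corresponding phases have perimeter densities $\theta_1,\dots,\theta_k$.
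We set
\[
 \MS^\pm(u):=\int_X|\nabla u|^2\dd m+\int_{J_u}\theta_u^\pm\dd\HH,\qquad
 \theta_u^-:=\frac12\sum_i\theta_i,\quad \theta_u^+:=\sum_i\theta_i-\max_i\theta_i .
\]
Our main result (Theorem \ref{MAIN}) is that on every PI space
\begin{equation}\label{BOUNDS}
 \MS^-\le\Gamma\text{-}\liminf_{\varepsilon\to0}\AT^\varepsilon\le\Gamma\text{-}\limsup_{\varepsilon\to0}\AT^\varepsilon\le\MS^+ .
\end{equation}
If $k=2$, then $\theta_1=\theta_2$ and the two densities agree.
Hence the Gamma limit exists, and is a Mumford--Shah energy, on every \emph{two-sided} PI space, where three disjoint sets of finite perimeter never share a boundary of positive $\HH$-measure.
Neither rectifiability nor isotropy of the perimeter is assumed.
Carnot groups of any step and $\mathrm{RCD}(K,N)$ spaces are two-sided.

The extension to all PI spaces is false.
We give a weighted tripod and a function $u$ for which the limit is $\MS^-(u)=3/2$ along one sequence of parameters and $\MS^+(u)=2$ along another (Theorem \ref{TRIPOD}).
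Thus neither bound in \eqref{BOUNDS} can be improved.

We prove \eqref{BOUNDS} for a convergent sequence of spaces $X_n$, with no relation between $\varepsilon_n$ and the rate of convergence.
It follows that the Mumford--Shah energy itself is stable under measured Gromov--Hausdorff convergence of $\mathrm{RCD}(K,N)$ spaces of bounded diameter, even if the dimension drops (Corollary \ref{RCD}).
Such stability was known for the Cheeger energy \cite{GMS} and for the total variation \cite{AH}, and we use both results.

The basic idea is to slice the range of $u$ instead of its domain.
For the lower bound, the single-well term in \eqref{AT} controls half the sum of the perimeters of the slices $\{t<u\le t+h\}$.
For the upper bound, we round $u$ to a grid of step $h$ in a layer of width $s$ around the jump set.
The rounding costs about $h^2/s$ in the bulk.
By the coarea formula it creates new jumps of measure $o(\sqrt s/h)$.
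A suitable $h=o(\sqrt s)$ makes both errors small.
This reduces the problem to finitely valued functions, with no information on the shape of the phases.

We mention the closest earlier work.
The paper \cite{AMP} proves compactness in $SBV$ on PI spaces, and lower semicontinuity of the surface energy on isotropic spaces, which include Carnot groups of step two.
Strong $A_\infty$ weights are treated in \cite{BF}.
A theory of $SBV$ on Carnot--Carath\'eodory spaces is developed in \cite{DDV,Di} under rectifiability assumptions, and a finite difference approximation in the Heisenberg setting is studied in \cite{CMS}.
The limit of \eqref{AT} on Euclidean domains with $SBV$ weights is found in \cite{FL}.
For the perimeter alone, see \cite{MSC} for a phase-field approximation on Carnot--Carath\'eodory spaces and \cite{ADG} for Minkowski contents on metric spaces.
The finiteness of the number of values at a jump is due to \cite{LS}, and two-sidedness appears in \cite{BPR}.

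Several devices in the proof are classical.
We use Lipschitz truncation \cite{AF}, the gluing of recovery sequences \cite{DM}, and the truncation argument behind the Poincar\'e inequality in $SBV$ \cite{DCL}.
The separation of bulk and surface effects in Euclidean Gamma limits is due to \cite{GP}.
The density $\theta^+_u$ comes from discarding the most expensive phase, as in the isolating cut algorithm of \cite{DJPSY}.

Section \ref{S2} defines the limit energies and the convergence of spaces.
The liminf inequality is proved in Section \ref{S3} and the limsup inequality in Section \ref{S4}.
Section \ref{S5} contains the main theorem, its applications and the counterexample.

\section{Jumps on a PI space}\label{S2}

\subsection{Basic notions}

A \emph{PI space} is a complete metric space $(X,d)$, not reduced to a point, with a doubling Radon measure $m$ such that
\begin{equation}\label{PI}
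 \int_B|f-f_B|\dd m\le Cr\int_{\Lambda B}|\nabla f|\dd m
\end{equation}
for all balls $B$ of radius $r$ and all locally Lipschitz $f$.
Here $f_B$ is the mean value and
\[
 |\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)} .
\]
Such a space is proper. We refer to \cite{HKST} for the general theory.
By \cite{Ch}, the slope of a Lipschitz function is its minimal weak upper gradient, so $\int|\nabla f|^2\dd m$ is lower semicontinuous in $L^2$ on Lipschitz functions.
By doubling, two Lipschitz functions have the same slope at density points of the set where they agree.

The total variation $|Du|(U)$ on an open set $U$ is the $L^1_{\rm loc}$ relaxation of $\int_U|\nabla f|\dd m$, and $P(E,\cdot):=|D\one_E|$.
For $u\in BV_{\rm loc}$, $|Du|$ is a Radon measure, subadditive in $u$.
The inequality \eqref{PI} extends to $BV$, and the coarea formula $|Du|=\int_\R P(\{u>t\},\cdot)\dd t$ holds \cite{Mi}.

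Let $\HH$ be the spherical Hausdorff measure with gauge $m(B(x,r))/r$.
Let $\partial^*E$ be the set of points where both $E$ and its complement have positive upper density.
We use the following theorem \cite[Theorems 5.3, 5.4]{A}, \cite[Theorem 4.6]{AMP}.
If $E$ has locally finite perimeter, then
\begin{equation}\label{PER}
 P(E,\cdot)=\theta_E\,\HH\res\partial^*E,\qquad c\le\theta_E\le C,
\end{equation}
and at $\HH$-a.e.\ point of $\partial^*E$ both $E$ and its complement have lower density at least $\gamma$.
The constants $c,C,\gamma>0$ depend only on the PI constants.

By \eqref{PER} and the coarea formula, $|Dz|$ vanishes on the set of density points of $\{z=0\}$. Hence
\begin{equation}\label{LOC}
 |Du|=|Du'|\quad\text{on the set of density points of }\{u=u'\}.
\end{equation}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. The Poincar\'e inequality gives
\begin{equation}\label{MAX}
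 |u(x)-u(y)|\le Cd(x,y)\bigl(\mathcal M|Du|(x)+\mathcal M|Du|(y)\bigr)
\end{equation}
at Lebesgue points.
Applying this locally, we find for each bounded $u\in BV_{\rm loc}$ compactly supported Lipschitz functions $f_k$ such that the sets $\{u=f_k\}$ cover $m$-almost all of $X$.
We define $|\nabla u|:=|\nabla f_k|$ a.e.\ on $\{u=f_k\}$.
This is independent of the choices and inherits the sum and product inequalities of the slope.
By \eqref{LOC}, the absolutely continuous part of $|Du|$ is at most $|\nabla u|\,m$.

\subsection{The limit energies}

Let $u\in BV_{\rm loc}$ be bounded.
Let $V_u(x)$ be the set of $a\in\R$ such that $\{|u-a|<\delta\}$ has positive upper density at $x$ for every $\delta>0$.
This set is compact and non-empty.
If a compact set $I\subset\R$ does not meet $V_u(x)$, then $\{u\in I\}$ has density zero at $x$.
The \emph{jump set} is
\[
 J_u:=\{x\in X\mid \#V_u(x)\ge2\}.
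\]
It is $m$-negligible and is covered by countably many sets $\partial^*\{u>t\}$ with $\{u>t\}$ of locally finite perimeter. In particular it is $\sigma$-finite for $\HH$.

A point $x\notin J_u$ belongs to $\partial^*\{u>t\}$ only if $V_u(x)=\{t\}$.
By the coarea formula and Fubini's theorem, it follows that
\begin{equation}\label{DIFF}
 |Du|(B)=0\quad\text{if $B\subset X\setminus J_u$ is $\sigma$-finite for $\HH$}.
\end{equation}
We write $u\in SBV_{\rm loc}$ if $|Du|\res(X\setminus J_u)\ll m$.

The first assertion of the next lemma is contained in \cite{LS}.

\begin{lemma}\label{VAL}
For $\HH$-a.e.\ $x\in J_u$, the set $V_u(x)$ has at most $1/\gamma$ elements.
There are numbers $\theta_u(x,a)\in[c,C]$, $a\in V_u(x)$, with the following properties.
\begin{enumerate}
\item[(i)] Suppose that $E=\{s<u\le t\}$ has locally finite perimeter.
Then $x\in\partial^*E$ and $\theta_E(x)=\theta_u(x,a)$ for $\HH$-a.e.\ $x\in J_u$ such that $V_u(x)\cap[s,t]=\{a\}\subset(s,t)$.
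\item[(ii)] For $\HH$-a.e.\ $x$ with $V_u(x)=\{a,b\}$, we have $\theta_u(x,a)=\theta_u(x,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable dense set $T$ of levels $t$ for which $\{u>t\}$ has locally finite perimeter.
Consider the slices $\{s<u\le t\}$ with $s,t\in T$.
Any $k\ge2$ points of $V_u(x)$ lie in the interiors of disjoint intervals with endpoints in $T$, and $x$ is in the essential boundary of each of the $k$ corresponding slices.
Outside an $\HH$-null set, each slice has lower density at least $\gamma$ at $x$. Thus $k\le1/\gamma$.

Two slices which isolate the same $a\in V_u(x)$, as in (i), differ by a set of density zero at $x$.
By \eqref{PER} and \eqref{LOC}, their perimeter densities agree at $\HH$-a.e.\ such point.
We define $\theta_u(x,a)$ as this common value for the slices with endpoints in $T$, and (i) follows.
If $V_u(x)=\{a,b\}$, a slice isolating $a$ and the complement of a slice isolating $b$ also differ by a set of density zero. This gives (ii).
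\end{proof}

We set
\[
 \theta_u^-(x):=\frac12\sum_{a\in V_u(x)}\theta_u(x,a),\qquad
 \theta_u^+(x):=\sum_{a\in V_u(x)}\theta_u(x,a)-\max_{a\in V_u(x)}\theta_u(x,a).
\]
Both are bounded above and below by positive constants. For bounded $u$, we define
\[
 \MS^\pm(u):=\int_X|\nabla u|^2\dd m+\int_{J_u}\theta_u^\pm\dd\HH
\]
if $u\in SBV_{\rm loc}$, and $\MS^\pm(u):=\infty$ otherwise.
For general $u$, we put $\MS^\pm(u):=\liminf_{M\to\infty}\MS^\pm(u^M)$, where $u^M$ is the truncation of $u$ at $\pm M$.

\begin{definition}
A PI space is \emph{two-sided} if $\HH(\partial^*E_1\cap\partial^*E_2\cap\partial^*E_3)=0$ for all pairwise disjoint sets $E_1,E_2,E_3$ of locally finite perimeter.
\end{definition}

On such a space $\#V_u=2$ holds $\HH$-a.e.\ on $J_u$, so $\theta_u^-=\theta_u^+$ by Lemma \ref{VAL}\,(ii).
We then write $\MS:=\MS^\pm$.
Its surface density is the perimeter density of any superlevel set of locally finite perimeter that separates the two values.

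\subsection{Varying spaces}\label{SSVAR}

From now on, $Z$ is a proper metric space, and $m_n$, $m$ are Radon measures on $Z$ with supports $X_n$, $X$.
We assume that $m_n\to m$ in duality with $C_c(Z)$, and that $X_n$ and $X$ are PI spaces with common constants.
The case of a single space is $Z=X_n=X$, $m_n=m$.

For $u_n\in L^2(m_n)$ and $u\in L^2(m)$, we write $u_n\to u$ if
\[
 \|u_n-f\|_{L^2(m_n)}\to\|u-f\|_{L^2(m)}\quad\text{for all }f\in C_c(Z).
\]
This is the usual strong $L^2$ convergence \cite{GMS,AH}.
It is metrizable, and it is preserved by sums, by truncations and by products of uniformly bounded sequences.
We say that $u_n\to u$ \emph{locally} if $\psi u_n\to\psi u$ for all $\psi\in C_c(Z)$.

We impose the following condition, which excludes homogenization effects.
\begin{enumerate}
\item[(S)] Along any subsequence, let $f_n$ be uniformly bounded Lipschitz functions on $X_n$, supported in a fixed compact set, with $f_n\to f$. Then
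\[
 |Df|(X)\le\liminf_{n\to\infty}\int|\nabla f_n|\dd m_n .
\]
If $f$ is Lipschitz, then also $\int|\nabla f|^2\dd m\le\liminf_n\int|\nabla f_n|^2\dd m_n$.
\end{enumerate}
For a single space, (S) holds automatically. We assume it throughout Sections \ref{S2}--\ref{S4}.

Let $\Lipc(Z)$ be the space of compactly supported Lipschitz functions.
For $f\in\Lipc(Z)$, let $\lipa f(x):=\lim_{r\to0}\operatorname{Lip}(f|_{B(x,r)})$.
This function is upper semicontinuous on $Z$ and dominates the slope of $f$ on each $X_n$.
By \cite[Theorem 1.1]{DGP}, a Lipschitz function on $X$ extends to a Lipschitz function on $Z$ without changing $\lipa$ at points of $X$.

In the next two lemmas, $\tau_f:=|Df|$ if $p=1$, and $\tau_f:=|\nabla f|^2m$ if $p=2$.

\begin{lemma}\label{APP}
Let $f$ be bounded with compact support in $X$.
Assume that $p=1$ and $f\in BV$, or that $p=2$ and $f$ is Lipschitz.
Then there are uniformly bounded $f^k\in\Lipc(Z)$, supported in a fixed compact set, such that $f^k\to f$ in $L^2(m)$ and $(\lipa f^k)^pm\to\tau_f$ weakly.
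\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{EB}, each $g\in\Lipc(X)$ is an $L^p$ limit of Lipschitz functions whose asymptotic Lipschitz constants converge in $L^p$ to the minimal weak upper gradient of $g$.
For $p=2$ we take $g=f$.
For $p=1$ we apply this to the members of an optimal sequence for $|Df|(X)$; convergence of the total masses and lower semicontinuity on open sets then give the weak convergence.
Truncation, and multiplication by a cut-off function equal to one near the support of $f$, preserve these properties.
The extension to $Z$ is made as above.
\end{proof}

\begin{lemma}\label{LOCS}
Let $f_n$ be uniformly bounded, locally Lipschitz functions on $X_n$, converging locally to $f$.
Assume that the measures $|\nabla f_n|^pm_n$ are bounded on compact sets, and that $f$ is Lipschitz if $p=2$.
Then, for every bounded open $U\subset Z$,
\[
 \tau_f(U)\le\liminf_{n\to\infty}\int_U|\nabla f_n|^p\dd m_n .
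\]
\end{lemma}

\begin{proof}
After a cut-off outside $U$, we may assume that all supports lie in one compact set.
Then $\tau_f$ is finite by (S).
Take $f^k$ from Lemma \ref{APP} and $\psi\in\Lipc(Z)$ with $0\le\psi\le\one_U$.
The slope of $\psi f_n+(1-\psi)f^k$ is at most
\[
 \psi|\nabla f_n|+(1-\psi)\lipa f^k+\operatorname{Lip}(\psi)|f_n-f^k| .
\]
We apply (S) to these functions. We then let $k\to\infty$ and use lower semicontinuity on $X$. By convexity of the $p$-th power, the result is
\[
 \tau_f(X)\le\liminf_{n\to\infty}\int\psi|\nabla f_n|^p\dd m_n+\int(1-\psi)\dd\tau_f .
\]
It remains to subtract the last term and let $\psi\uparrow\one_U$.
\end{proof}

\section{Lower semicontinuity}\label{S3}

\subsection{Liminf inequality}

We fix $\varepsilon_n\to0$.
A \emph{pair} on $X_n$ consists of locally Lipschitz functions $u\in L^2(m_n)$ and $v\colon X_n\to[0,1]$.
We write
\[
 g_n(v):=\varepsilon_n|\nabla v|^2+\frac{(1-v)^2}{4\varepsilon_n},\qquad e_n(u,v):=v^2|\nabla u|^2+g_n(v),
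\]
and $\Phi(v):=v(2-v)$. Note that $\Phi(v)\le2v$ and
\begin{equation}\label{MM}
 \tfrac12|\nabla\Phi(v)|=(1-v)|\nabla v|\le g_n(v),\qquad g_n(\min\{v,v'\})\le g_n(v)+g_n(v').
\end{equation}
If $\int g_n(v_n)\dd m_n$ is bounded, then $1-v_n\to0$.

\begin{theorem}\label{INF}
Let $(u_n,v_n)$ be pairs with $|u_n|\le M$ and $u_n\to u$ locally.
Assume that the measures $e_n(u_n,v_n)m_n$ have bounded mass and converge to $\mu$ in duality with $C_c(Z)$.
Then $u\in SBV_{\rm loc}$ and
\[
 \mu\ge|\nabla u|^2m+\theta_u^-\,\HH\res J_u .
\]
\end{theorem}

\subsection{Proof of the liminf inequality}

\begin{proof}[Proof of Theorem \ref{INF}]
We abbreviate $e_n=e_n(u_n,v_n)$.
The functions $\Phi(v_n)u_n$ converge locally to $u$, and
\begin{equation}\label{BVB}
 |\nabla(\Phi(v_n)u_n)|\le2e_n^{1/2}+2Me_n .
\end{equation}
Thus $u\in BV_{\rm loc}$ by Lemma \ref{LOCS}.

\smallskip\noindent\textit{Step 1. Slicing the range.}
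For $h>0$, we introduce the Radon measure
\[
 P^h:=\frac1{2h}\int_\R P(\{t<u\le t+h\},\cdot)\dd t\le\frac1h|Du| .
\]
Let $\zeta_t$ be the convolution of $\one_{(t,t+h]}$ with a fixed non-negative mollifier.
For every $s$, we have $\int\zeta_t(s)\dd t=h$ and $\int|\zeta_t'(s)|\dd t\le2$.
Hence, by \eqref{MM},
\[
 \int_\R\bigl|\nabla\bigl(\Phi(v_n)\zeta_t(u_n)\bigr)\bigr|\dd t\le2he_n+4e_n^{1/2}.
\]
For a bounded open set $U$, Lemma \ref{LOCS} and Fatou's lemma give
\[
 \int_\R|D\zeta_t(u)|(U)\dd t\le2h\mu(\overline U)+4\bigl(\mu(\overline U)m(\overline U)\bigr)^{1/2}.
\]
We remove the mollification and use lower semicontinuity and Fatou's lemma again. This shows that $2hP^h(U)$ satisfies the same bound.
Shrinking $U$ to a compact $m$-null set and using inner regularity, we obtain
\begin{equation}\label{PH}
 P^h(B)\le\mu(B)\quad\text{for every Borel set $B$ with }m(B)=0 .
\end{equation}

\smallskip\noindent\textit{Step 2. The singular part.}
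Let $B\subset X\setminus J_u$ be $m$-null.
The sets $B\cap\partial^*\{u>t\}$ and $B\cap\partial^*\{u>t+h\}$ are disjoint.
By subadditivity,
\[
 P(\{u>t\},B)\le P(\{t<u\le t+h\},B)\quad\text{for a.e.\ }t.
\]
Therefore $|Du|(B)\le2hP^h(B)\le2h\mu(B)$ for every $h$, and $u\in SBV_{\rm loc}$.

Next let $B$ be a Borel subset of $J_u$ on which distinct elements of $V_u(x)$ are more than $h$ apart.
For a.e.\ $t$, Lemma \ref{VAL}\,(i) yields
\[
 P(\{t<u\le t+h\},B)\ge\int_B\ \sum_{a\in V_u(x)\cap(t,t+h)}\theta_u(x,a)\dd\HH(x).
\]
Integrating in $t$ gives $P^h(B)\ge\int_B\theta^-_u\dd\HH$.
Such sets exhaust $\HH$-almost all of $J_u$ as $h\to0$.
By \eqref{PH}, we conclude that $\mu\ge\theta_u^-\HH\res J_u$.

\smallskip\noindent\textit{Step 3. The bulk part.}
Let $f\in\Lipc(Z)$ have Lipschitz constant $L$.
Let $K\subset X\cap\{u=f\}$ be compact, and let $U\supset K$ be bounded and open.
Choose $\delta_n\to0$ so slowly that
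\[
 \limsup_{n\to\infty}m_n\bigl(U\cap\{|u_n-f|\ge\delta_n\}\bigr)\le m\bigl(\overline U\setminus\{u=f\}\bigr).
\]
Fix $\kappa\in(0,1)$ and put $\Psi(v):=\min\{1,v/(1-\kappa)\}$.
By \eqref{MM}, $|\nabla\Psi(v_n)|\le C_\kappa e_n$.
Let $y_n$ be $u_n$ truncated between $f-\delta_n$ and $f+\delta_n$, and set
\[
 w_n:=(1-\Psi(v_n))f+\Psi(v_n)y_n .
\]
Then $|w_n-f|\le\delta_n$ and $|\nabla w_n|\le G_n+L\one_{D_n}+b_n$, where
\[
 G_n:=\frac{v_n|\nabla u_n|}{1-\kappa},\qquad
 D_n:=\{v_n<1-\kappa\}\cup\{|u_n-f|\ge\delta_n\},\qquad b_n:=C_\kappa\delta_ne_n .
\]

The term $b_n$ is small only in $L^1$, so we use Lipschitz truncation.
The maximal theorem in $L^2$ gives
\[
 \sum_k4^km_n(\{\mathcal MG_n>2^k\})\le C
\]
uniformly in $n$.
The number of powers of two in $[\delta_n^{-1/4},\delta_n^{-1/2}]$ tends to infinity.
We may therefore choose $\ell_n$ in this interval with $\ell_n^2m_n(\{\mathcal MG_n>\ell_n\})\to0$.
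Let $R_n:=\{\mathcal M|\nabla w_n|>3\ell_n\}$.
For large $n$ we have $\ell_n\ge L$, and the weak $L^1$ estimate yields
\[
 \ell_n^2m_n(R_n)\le\ell_n^2m_n(\{\mathcal MG_n>\ell_n\})+C\ell_n\delta_n\to0 .
\]

By \eqref{MAX}, $w_n$ is $C\ell_n$-Lipschitz on $X_n\setminus R_n$.
Extend it from this set with the same constant and truncate between $f\pm\delta_n$. Call the result $\tilde w_n$.
Almost everywhere outside $R_n$ we have $|\nabla\tilde w_n|=|\nabla w_n|\le3\ell_n$. Hence
\[
 |\nabla\tilde w_n|\le G_n+L\one_{D_n}+\min\{b_n,3\ell_n\}+C\ell_n\one_{R_n}\quad\text{a.e.}
\]
The last two terms tend to zero in $L^2(m_n)$, because $\int\min\{b_n,3\ell_n\}^2\dd m_n\le C\ell_n\delta_n$.
Since $|\tilde w_n-f|\le\delta_n$, Lemma \ref{LOCS} gives
\[
 \Bigl(\int_U|\nabla f|^2\dd m\Bigr)^{1/2}\le\frac{\mu(\overline U)^{1/2}}{1-\kappa}+L\,m\bigl(\overline U\setminus\{u=f\}\bigr)^{1/2}.
\]
Letting $\kappa\to0$ and $U\downarrow K$, we get $\int_K|\nabla u|^2\dd m\le\mu(K)$.
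Countably many sets $\{u=f\}$ cover almost all of $X$, so $\mu\ge|\nabla u|^2m$.
This measure and the one in Step 2 are mutually singular, and the two bounds add.
\end{proof}

\section{Construction of recovery sequences}\label{S4}

Let $\mathcal K$ be the class of bounded, compactly supported $u\in SBV_{\rm loc}(X)$ with $|\nabla u|\in L^2(m)$ and $\HH(J_u)<\infty$.
By \eqref{DIFF}, it is a vector space, closed under multiplication by Lipschitz functions.
This section is devoted to the following limsup inequality.

\begin{theorem}\label{SUP}
For every $u\in\mathcal K$, there are pairs $(u_n,v_n)$ with $u_n\to u$ and
\[
 \limsup_{n\to\infty}\int e_n(u_n,v_n)\dd m_n\le\MS^+(u).
\]
\end{theorem}

\subsection{Majorants}

We shall treat different parts of $X$ by different constructions. The following notion lets us combine them.
Let $\mathcal C$ be the set of non-negative continuous functions on $Z$ which are constant outside a compact set.

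\begin{definition}
A finite Borel measure $\mu$ on $X$ is a \emph{majorant} for $u\in L^2(m)$ if there are pairs $(u_n,v_n)$ with $u_n\to u$ and
\[
 \limsup_{n\to\infty}\int\psi\,e_n(u_n,v_n)\dd m_n\le\int\psi\dd\mu\quad\text{for all }\psi\in\mathcal C .
\]
\end{definition}

\begin{lemma}\label{MAJ}
\begin{enumerate}
\item[(i)] Let $\mu_k$ be a majorant for $u^k$, and let $u^k\to u$ in $L^2(m)$.
If $\mu$ is finite and $\limsup_k\int\psi\dd\mu_k\le\int\psi\dd\mu$ for all $\psi\in\mathcal C$, then $\mu$ is a majorant for $u$.
\item[(ii)] Let $\mu,\mu'$ be majorants for $u,u'$, and let $\delta>0$.
Then $(1+\delta)\mu+(1+\delta^{-1})\mu'$ is a majorant for $u+u'$.
\item[(iii)] If $u$ has a majorant, then it has a least one, denoted by $\nu_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a diagonal argument, since $\mathcal C$ is separable in the uniform norm.
For (ii), we use the pairs $(u_n+u_n',\min\{v_n,v_n'\})$ and \eqref{MM}.

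For (iii), let $\mu,\mu'$ be majorants for $u$, with pairs $(u_n,v_n)$ and $(u_n',v_n')$.
Let $K$ be compact and $r>0$.
Take Lipschitz functions $\chi,\phi,\chi'\colon Z\to[0,1]$ such that $\chi'=0$ on $K$, $\chi=0$ outside the $r$-neighborhood of $K$, $\chi=1$ on $\{\phi>0\}$, and $\chi'=1$ on $\{\phi<1\}$.
We set
\[
 \hat u_n:=\phi u_n+(1-\phi)u_n',\qquad
 \hat v_n:=\min\{1-\chi(1-v_n),\,1-\chi'(1-v_n')\}.
\]
Then
\[
 \hat v_n|\nabla\hat u_n|\le\phi v_n|\nabla u_n|+(1-\phi)v_n'|\nabla u_n'|+\operatorname{Lip}(\phi)|u_n-u_n'| .
\]
The functions $u_n-u_n'$, $1-v_n$ and $1-v_n'$ tend to zero in $L^2(m_n)$.
Together with \eqref{MM}, this gives
\[
 e_n(\hat u_n,\hat v_n)\le\chi e_n(u_n,v_n)+\chi'e_n(u_n',v_n')
\]
up to an error tending to zero in $L^1(m_n)$.
Thus $\chi\mu+\chi'\mu'$ is a majorant.
Letting $r\to0$ and using (i), so is $\mu\res K+\mu'\res(X\setminus K)$.
By inner regularity and (i), the minimum $\mu\wedge\mu'$ is a majorant.

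We may therefore take a decreasing sequence of majorants whose masses tend to the infimum.
Its limit $\nu_u$ is a majorant of least mass.
For any majorant $\mu$, the mass of $\nu_u\wedge\mu$ cannot be smaller, so $\nu_u\le\mu$.
\end{proof}

\subsection{Recovery sequences for simple functions}

The function $1-e^{-s/2}$ has energy $\int_0^\infty\{(q')^2+(1-q)^2/4\}\dd s=1/2$.
By a small modification, for each $\delta>0$ there are $0<s_0<s_1$ and $q\in C^1([0,\infty);[0,1])$ such that
\begin{equation}\label{PROF}
 q=0\text{ on }[0,s_0],\quad q=1\text{ on }[s_1,\infty),\quad
 \int_0^\infty W\dd s\le\tfrac12+\delta,
\end{equation}
where $W:=(q')^2+(1-q)^2/4$.

\begin{lemma}\label{REC}
Let $E,E_1,\dots,E_k\subset X$ be bounded sets of finite perimeter.
\begin{enumerate}
\item[(i)] $\sum_jP(E_j,\cdot)$ is a majorant for every linear combination of $\one_{E_1},\dots,\one_{E_k}$.
\item[(ii)] If $w\in\Lipc(Z)$, then $(\lipa w)^2\one_{X\setminus E}\,m+P(E,\cdot)$ is a majorant for $w\one_{X\setminus E}$.
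\item[(iii)] If $f\in\Lipc(X)$, then $|\nabla f|^2m$ is a majorant for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct pairs $(\chi_n,v_n)$ such that
\begin{equation}\label{CUT}
 0\le\chi_n\le1,\quad\chi_n\to\one_E,\quad v_n|\nabla\chi_n|=0,\quad
 \int\psi g_n(v_n)\dd m_n\to\int\psi\dd P(E,\cdot)
\end{equation}
for all $\psi\in\mathcal C$.
Fix $\delta\in(0,1/4)$.
By Lemma \ref{APP}, there is $f\in\Lipc(Z)$ with $0\le f\le1$, $\|f-\one_E\|_{L^2(m)}<\delta^2$ and $\int\lipa f\dd m<P(E,X)+\delta$.
By upper semicontinuity, there is a bounded Lipschitz function $a\ge\lipa f$ with $\inf a>0$ and
\[
 \int_{\operatorname{supp}f}a\dd m<P(E,X)+\delta .
\]
For $t\in(\delta,1-\delta)$, we set
\[
 y:=\frac{f-t}{\varepsilon_na},\qquad v^t:=q(|y|),\qquad\chi^t:=\min\{1,\max\{0,y/s_0\}\}.
\]
The function $\chi^t$ is locally constant on $\{v^t>0\}$.
For large $n$, the set $\{|y|\le s_1\}$ lies in $\{\delta/2<f<1-\delta/2\}$, and $|\nabla y|\le\varepsilon_n^{-1}+C$ there.
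Here $C$ does not depend on $n$ or $t$. It follows that
\[
 \int_\delta^{1-\delta}g_n(v^t)\dd t\le\frac{(1+C\varepsilon_n)^2}{\varepsilon_n}\int_\delta^{1-\delta}W(|y|)\dd t
 \le(1+C\varepsilon_n)^2(1+2\delta)\,a\one_{\operatorname{supp}f}.
\]
We can thus choose $t=t_n$ so that
\[
 \limsup_{n\to\infty}\int g_n(v^{t_n})\dd m_n\le\frac{1+2\delta}{1-2\delta}\bigl(P(E,X)+\delta\bigr).
\]
Moreover, $|\chi^t-f|\le(2/\delta)\min\{f,1-f\}$ for large $n$, and $\min\{f,1-f\}\le|f-\one_E|$.
Hence $\limsup_n\|\chi^{t_n}-f\|_{L^2(m_n)}\le2\delta$.

A diagonal argument as $\delta\to0$ gives the first three properties in \eqref{CUT}, together with $\limsup_n\int g_n(v_n)\dd m_n\le P(E,X)$.
By Theorem \ref{INF} applied to $\one_E$, every limit point of $g_n(v_n)m_n$ is at least $P(E,\cdot)$.
The last property in \eqref{CUT} follows.

For (i), we take the linear combination of the functions $\chi_n$ for $E_1,\dots,E_k$, and the minimum of the corresponding functions $v_n$.
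For (ii), we take $(w(1-\chi_n),v_n)$.
Its bulk density is at most $(1-\chi_n)(\lipa w)^2$, and we pass to the limit by approximating $(\lipa w)^2$ from above by continuous functions.
Part (iii) follows from (ii) with $E=\emptyset$, Lemma \ref{APP} and Lemma \ref{MAJ}\,(i).
\end{proof}

\subsection{An estimate up to a constant}

\begin{lemma}\label{ROUGH}
Every $u\in\mathcal K$ has a majorant, and
\begin{equation}\label{RB}
 \nu_u\le C\bigl(|\nabla u|^2m+\HH\res J_u\bigr),
\end{equation}
where $C$ depends only on the PI constants.
If $u,u'\in\mathcal K$, then $\nu_u=\nu_{u'}$ on the set of density points of $\{u=u'\}$.
\end{lemma}

\begin{proof}
Put $\mu_0:=|\nabla u|^2m+\HH\res J_u$.
For $r>0$, take a maximal $r$-separated set $\{x_i\}\subset X$.
Let $B_i:=B(x_i,r)$ and $B_i^*:=4\Lambda B_i$. The balls $B_i^*$ have bounded overlap.
Take a partition of unity $\{\varphi_i\}$ on $X$, with $\varphi_i$ being $C/r$-Lipschitz and vanishing outside $2B_i$.
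Let $c_i$ be a median of $u$ on $B_i$, and set $w:=\sum_ic_i\varphi_i$.
We call $i$ \emph{good} if
\[
 \HH(J_u\cap B_i^*)\le\beta\,m(B_i)/r,
\]
where $\beta>0$ is a small constant.

Let $i$ be good and suppose that $2B_j$ meets $B_i$, so that $B_j\subset4B_i$.
Let $\tilde u$ be $u$ truncated between $c_i$ and $c_j$.
By the coarea formula and \eqref{PER},
\[
 |D\tilde u|\le|\nabla u|\,m+C|c_i-c_j|\,\HH\res J_u .
\]
The function $\tilde u$ equals $c_i$ on at least half of $B_i$, and $c_j$ on at least half of $B_j$.
The Poincar\'e inequality on $4B_i$ therefore yields
\[
 |c_i-c_j|\,m(B_i)\le Cr\int_{B_i^*}|\nabla u|\dd m+C\beta|c_i-c_j|\,m(B_i).
\]
We fix $\beta$ so that the last term can be absorbed.
Since $w=c_i+\sum_j(c_j-c_i)\varphi_j$, we obtain
\[
 \int_{B_i}(\lipa w)^2\dd m\le C\int_{B_i^*}|\nabla u|^2\dd m\quad\text{for good }i.
\]

Only finitely many indices are not good.
For each of them, the coarea formula for the distance function gives $r_i\in(r,2r)$ with
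\[
 P(B(x_i,r_i),X)\le Cm(B_i)/r\le C\HH(J_u\cap B_i^*).
\]
Let $E$ be the union of these balls $B(x_i,r_i)$.
Then $m(E)\le Cr\HH(J_u)$, and $X\setminus E$ is covered by the good balls.

We extend $w$ to $Z$ as in Section \ref{SSVAR} and apply Lemma \ref{REC}\,(ii).
It gives a majorant $\mu_r$ for $w\one_{X\setminus E}$, which is bounded by a sum of measures supported in $3B_i$ and of mass at most $C\mu_0(B_i^*)$.
Each $\psi\in\mathcal C$ is uniformly continuous, so
\[
 \limsup_{r\to0}\int\psi\dd\mu_r\le C\int\psi\dd\mu_0 .
\]
As $r\to0$, $w$ converges to $u$ at Lebesgue points, with uniform bounds on its size and support.
Hence $w\one_{X\setminus E}\to u$ in $L^2(m)$, and Lemma \ref{MAJ}\,(i) proves \eqref{RB}.

Finally, let $D$ be the set of density points of $\{u=u'\}$, and let $z:=u'-u$.
Then $J_z\cap D=\emptyset$ and $|\nabla z|=0$ a.e.\ on $D$.
By \eqref{RB}, $\nu_z(D)=0$.
Lemma \ref{MAJ}\,(ii) gives $\nu_{u'}\le(1+\delta)\nu_u$ on $D$ for all $\delta>0$, and we conclude by symmetry.
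\end{proof}

\subsection{Proof of the limsup inequality}

\begin{proof}[Proof of Theorem \ref{SUP}]
It suffices to show that
\begin{equation}\label{GOAL}
 \nu_u\le|\nabla u|^2m+\theta_u^+\,\HH\res J_u .
\end{equation}
By \eqref{RB}, $\nu_u$ is absolutely continuous with respect to $m$ outside $J_u$.
For $f\in\Lipc(X)$, Lemmas \ref{ROUGH} and \ref{REC}\,(iii) give $\nu_u=\nu_f\le|\nabla f|^2m$ on the density points of $\{u=f\}$.
This proves \eqref{GOAL} outside $J_u$. We treat $J_u$ in three steps.

\smallskip\noindent\textit{Step 1. A thin layer.}
Up to an $\HH$-null set, $J_u$ is a countable union of compact sets $K$ with the following two properties.
\begin{enumerate}
\item[(a)] For some $h_0>0$ and all $x\in K$, distinct elements of $V_u(x)$ are more than $h_0$ apart.
\item[(b)] For some superlevel set $F$ of $u$ of finite perimeter and some $r_0>0$, both $F$ and its complement occupy a fraction at least $\gamma/2$ of $B(x,r)$, for all $x\in K$ and $r<r_0$.
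\end{enumerate}
This follows from Lemma \ref{VAL}, the density bound after \eqref{PER}, and inner regularity.
In view of \eqref{RB}, it is enough to prove \eqref{GOAL} on one such $K$.

Set $N_s:=\{x\in X\mid d(x,K)\le2s\}$.
By (b) and the Poincar\'e inequality, $m(B(x,s))\le CsP(F,B(x,\Lambda s))$ for $x\in K$ and $s<r_0$.
Summing over a maximal $s$-separated subset of $K$, we get
\begin{equation}\label{MINK}
 m(N_s)\le C_Ks .
\end{equation}
We put
\[
 \omega_s:=s+\Bigl(\int_{N_s}|\nabla u|^2\dd m\Bigr)^{1/2},\qquad h:=\sqrt{s\,\omega_s}.
\]
Both tend to zero with $s$, and we assume that $h<h_0$.

\smallskip\noindent\textit{Step 2. Rounding.}
For $\sigma\in(0,1)$ and $j\in\mathbf Z$, let
\[
 t_j:=(j+\sigma)h,\qquad E_j:=\{t_{j-1}<u\le t_j\},\qquad Q:=\sum_jjh\,\one_{E_j}.
\]
The function $Q$ takes finitely many values, has compact support, and satisfies $|Q-u|\le h$.
By the coarea formula and Fubini's theorem, we can choose $\sigma$ so that all sets $\{u>t_j\}$ have finite perimeter, no $t_j$ belongs to $V_u(x)$ for $\HH$-a.e.\ $x\in K$, and
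\[
 \sum_jP(\{u>t_j\},N_s\setminus J_u)\le\frac2h\int_{N_s}|\nabla u|\dd m\le\frac{C_K\sqrt s\,\omega_s}{h}=C_K\sqrt{\omega_s}.
\]
Then $Q\in\mathcal K$ and $|\nabla Q|=0$. Since $J_Q\subset\bigcup_j\partial^*\{u>t_j\}$, \eqref{PER} yields
\begin{equation}\label{NEW}
 \HH\bigl((J_Q\cap N_s)\setminus J_u\bigr)\le C_K\sqrt{\omega_s}.
\end{equation}

Fix an index $i$.
Because the $E_j$ form a partition, $Q$ is a linear combination of the functions $\one_{E_j}$ with $j\ne0,i$ and, if $i\neq0$, of $\one_{X\setminus E_0}$.
All these sets are bounded, so Lemma \ref{REC}\,(i) gives
\[
 \nu_Q\le\sum_{j\ne i}P(E_j,\cdot).
\]
By (a) and Lemma \ref{VAL}\,(i), at $\HH$-a.e.\ $x\in K$ the non-zero densities of the measures $P(E_j,\cdot)$ are exactly the numbers $\theta_u(x,a)$, $a\in V_u(x)$.
Minimizing over $i$ pointwise, we find
\begin{equation}\label{NUQ}
 \nu_Q\res K\le\theta_u^+\,\HH\res K .
\end{equation}

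\smallskip\noindent\textit{Step 3. Passage to the limit.}
Let $\phi\colon X\to[0,1]$ be $1/s$-Lipschitz, equal to one on $\{d(\cdot,K)\le s\}$ and to zero outside $N_s$.
We set
\[
 u^s:=(1-\phi)u+\phi Q\in\mathcal K .
\]
Clearly $u^s\to u$ in $L^2(m)$.
By the last assertion of Lemma \ref{ROUGH}, $\nu_{u^s}=\nu_u$ outside $N_s$ and $\nu_{u^s}=\nu_Q$ on $K$.
In $N_s$ we have $|\nabla u^s|\le|\nabla u|+h/s$ and $J_{u^s}\subset J_u\cup J_Q$.
Thus \eqref{RB}, \eqref{MINK} and \eqref{NEW} give
\[
 \nu_{u^s}(N_s\setminus K)\le C_K\Bigl\{\omega_s^2+\frac{h^2}s+\HH\bigl((J_u\cap N_s)\setminus K\bigr)+\sqrt{\omega_s}\Bigr\}.
\]
Since $h^2/s=\omega_s$, the right-hand side tends to zero with $s$.
By \eqref{NUQ} and Lemma \ref{MAJ}\,(i), the measure
\[
 \nu_u\res(X\setminus K)+\theta_u^+\HH\res K
\]
is a majorant for $u$.
As $\nu_u$ is the least majorant, \eqref{GOAL} holds on $K$.
\end{proof}

\section{Singular limit of the Ambrosio--Tortorelli energy}\label{S5}

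\subsection{Main results}

Let $\AT^n$ be the energy \eqref{AT} on $X_n$ with parameters $\varepsilon_n$ and $\eta_n$.

\begin{theorem}\label{MAIN}
Let $X_n$ and $X$ be as in Section \ref{SSVAR}, and assume (S).
Let $\varepsilon_n\to0$ and $0\le\eta_n=o(\varepsilon_n)$.
\begin{enumerate}
\item[(i)] (liminf inequality) If $(u_n,v_n)$ are pairs with $u_n\to u$, then
\[
 \MS^-(u)\le\liminf_{n\to\infty}\AT^n(u_n,v_n).
\]
\item[(ii)] (limsup inequality) For every $u\in L^2(m)$, there are pairs $(u_n,v_n)$ with $u_n\to u$, $1-v_n\to0$ and
\[
 \limsup_{n\to\infty}\AT^n(u_n,v_n)\le\MS^+(u).
\]
\end{enumerate}
In particular, \eqref{BOUNDS} holds in $L^2(m)$ on every PI space.
If $X$ is two-sided, then $\AT^n$ Gamma converges to $\MS$.
\end{theorem}

\begin{proof}
Truncation of $u_n$ does not increase the energy.
Thus (i) follows by applying Theorem \ref{INF} to $u_n^M$ along a suitable subsequence and letting $M\to\infty$.

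For (ii), we may assume that $\MS^+(u)<\infty$ and, by a diagonal argument, that $u$ is bounded.
Let $\psi_R$ be a compactly supported $1$-Lipschitz cut-off function, equal to one on a ball of radius $R$ with fixed center.
Then $\psi_Ru\in\mathcal K$.
Since $u,|\nabla u|\in L^2(m)$ and $\HH(J_u)<\infty$, we have $\MS^+(\psi_Ru)\to\MS^+(u)$.
So we may assume that $u\in\mathcal K$.

Take $(u_n,v_n)$ from Theorem \ref{SUP}, truncated so that $|u_n|\le M$.
It remains to handle $\eta_n$.
For $\delta\in(0,1/4)$, we set
\[
 \tilde v_n:=\frac{\max\{v_n-2\delta,0\}}{1-2\delta},\qquad
 \tilde u_n:=u_n\min\Bigl\{1,\frac{\max\{v_n-\delta,0\}}{\delta}\Bigr\}.
\]
Then $\tilde u_n\to u$ and $\tilde v_n\le v_n$, and $\tilde u_n=u_n$ on the open set $\{\tilde v_n>0\}$.
Hence
\[
 e_n(\tilde u_n,\tilde v_n)\le(1-2\delta)^{-2}e_n(u_n,v_n).
\]
Moreover $|\nabla\tilde u_n|\le\delta^{-1}(v_n|\nabla u_n|+M|\nabla v_n|)$, so that
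\[
 \eta_n\int|\nabla\tilde u_n|^2\dd m_n\le C_\delta(\eta_n+\eta_n/\varepsilon_n)\to0 .
\]
A diagonal argument as $\delta\to0$ completes the proof.
\end{proof}

\begin{corollary}\label{MIN}
In the situation of Theorem \ref{MAIN}, assume that $X$ is two-sided.
Let $\lambda>0$ and $f_n\to f$ with $|f_n|\le M$. Then
\[
 \inf_{(u,v)}\Bigl\{\AT^n(u,v)+\lambda\int|u-f_n|^2\dd m_n\Bigr\}\to
 \min_u\Bigl\{\MS(u)+\lambda\int|u-f|^2\dd m\Bigr\},
\]
and the minimum is attained.
If the pairs $(u_n,v_n)$ realize the infima up to $o(1)$, then a subsequence of $u_n$ converges to a minimizer.
\end{corollary}

\begin{proof}
By Theorem \ref{MAIN}\,(ii), the upper limit of the left-hand side is at most the infimum on the right, which is finite.
Let $(u_n,v_n)$ realize the infima up to $o(1)$.
Since $|u_n-u_n^M|^2\le|u_n-f_n|^2-|u_n^M-f_n|^2$, we have $u_n-u_n^M\to0$.
Thus we may assume that $|u_n|\le M$.

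By \eqref{BVB}, the slopes of $z_n:=\Phi(v_n)u_n$ are locally bounded in $L^1$.
With the balls and partition of unity from the proof of Lemma \ref{ROUGH}, now on $X_n$, form $\sum_i(z_n)_{B_i}\varphi_i$.
This function is $CM/r$-Lipschitz.
By \eqref{PI}, its $L^1$ distance from $z_n$ on each compact set is $O(r)$, uniformly in $n$.
We extend it to $Z$ and use the Arzel\`a--Ascoli theorem and a diagonal argument in $r$.
It follows that a subsequence of $z_n$, and hence of $u_n$, converges locally to some $u$.

Theorem \ref{INF} needs only local convergence, and the fidelity term is lower semicontinuous under it.
Hence $u$ is a minimizer, the infima converge, and $\|u_n-f_n\|_{L^2(m_n)}\to\|u-f\|_{L^2(m)}$.
The last fact upgrades local convergence to $u_n\to u$.
\end{proof}

\begin{corollary}\label{STAB}
Assume (S), and suppose that $X$ and all $X_n$ are two-sided.
Then the Mumford--Shah energies $\MS^n$ of $X_n$ Gamma converge to $\MS$.
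The minimum values with the fidelity terms of Corollary \ref{MIN} also converge.
\end{corollary}

\begin{proof}
Let $u_n\to u$.
Theorem \ref{MAIN}\,(ii) on the single space $X_n$ gives $\varepsilon_n<1/n$ and a pair $(u_n',v_n)$ such that, with $\eta_n=0$,
\[
 \|u_n'-u_n\|_{L^2(m_n)}<1/n,\qquad \AT^n(u_n',v_n)\le\MS^n(u_n)+1/n .
\]
Theorem \ref{MAIN}\,(i) for the sequence of spaces then gives $\MS(u)\le\liminf_n\MS^n(u_n)$.

Let $\lambda$ and $f_n\to f$ be as in Corollary \ref{MIN}.
By that corollary on $X_n$, we can choose $\varepsilon_n<1/n$ so that the infimum for $\AT^n$ is within $1/n$ of the minimum for $\MS^n$.
The same corollary for the sequence of spaces shows that the minimum values converge.

For bounded $u\in L^2(m)$, take $f=u$ and uniformly bounded $f_n\to u$.
The minimizers $u_n^\lambda$ on $X_n$ satisfy
\[
 \limsup_{n\to\infty}\Bigl\{\MS^n(u_n^\lambda)+\lambda\int|u_n^\lambda-f_n|^2\dd m_n\Bigr\}\le\MS(u).
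\]
A diagonal argument as $\lambda\to\infty$ gives a recovery sequence for $u$.
Unbounded $u$ are reached by truncation.
\end{proof}

\subsection{Carnot groups and spaces with Ricci curvature bounded below}

\begin{corollary}\label{CARNOT}
On every Carnot group, with its Carnot--Carath\'eodory distance and Haar measure, $\AT^\varepsilon$ Gamma converges to $\MS$.
\end{corollary}

\begin{proof}
The group is a PI space \cite{Je}, and $P$ is the horizontal perimeter \cite{Mi}.
We check two-sidedness by the blow-up theorem \cite[Theorem 3.1]{FSSC}, valid in every step; see also \cite{AKL}.
It states that at $P(E,\cdot)$-a.e.\ $x$, the rescalings $\delta_{1/r}(x^{-1}E)$ are relatively compact in $L^1_{\rm loc}$ as $r\to0$, and every limit $F$ has a constant horizontal normal $\xi$.
This means that $Y\one_F\ge0$ for every left-invariant horizontal field $Y$ with $\langle Y,\xi\rangle\ge0$.

Suppose that two-sidedness fails.
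Blowing up at a suitable common boundary point, we obtain three essentially disjoint sets $F_i$ of positive measure with constant normals $\xi_i$.
Two of these normals, say $\xi_1$ and $\xi_2$, are not opposite.
The horizontal fields $Y$ with $\langle Y,\xi_1\rangle>0$ and $\langle Y,\xi_2\rangle>0$ then form a non-empty open cone.
By Krener's theorem \cite[Chapter 8]{AS}, the semigroup generated by their exponentials has non-empty interior $O$. This set is invariant under dilations.

For $i=1,2$ and $y\in O$, we have $F_iy\subset F_i$ up to a null set.
By Fubini's theorem there are points $x_i$ with $x_iO\subset F_i$ up to a null set.
For $y\in O$, we have $\delta_{1/R}(x_i^{-1})y\to y$ as $R\to\infty$.
Hence $\delta_Ry$ lies in the open set $x_1O\cap x_2O$ for large $R$.
This contradicts the disjointness of $F_1$ and $F_2$.
\end{proof}

\begin{corollary}\label{RCD}
Let $X_n$ be $\mathrm{RCD}(K,N)$ spaces with $N<\infty$.
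Assume that $K\ge0$ or that the diameters are bounded.
Suppose that $X_n$ converges in the pointed measured Gromov--Hausdorff sense to a space $X$ of essential dimension $k\ge1$.
Then both $\MS^n$ and $\AT^n$, for arbitrary $\varepsilon_n\to0$ and $\eta_n=o(\varepsilon_n)$, Gamma converge to the energy $\MS$ of $X$.
For bounded $u\in SBV_{\rm loc}(X)$, it equals
\[
 \int_X|\nabla u|^2\dd m+\frac{\alpha_{k-1}}{\alpha_k}\,\HH(J_u),
\]
where $\alpha_k$ is the volume of the unit ball of $\R^k$.
\end{corollary}

\begin{proof}
These spaces are PI with common constants \cite{St,Ra}, and the convergence can be realized in a proper space $Z$.
The two inequalities in (S) follow from \cite[Theorem 6.4]{AH} and \cite[Theorem 6.8]{GMS}, which give the lower semicontinuity of the total variation and of the Cheeger energy along such sequences.
On an $\mathrm{RCD}(K,N)$ space of essential dimension $k$, a set $E$ of locally finite perimeter has density $1/2$ and $\theta_E=\alpha_{k-1}/\alpha_k$ at $\HH$-a.e.\ point of $\partial^*E$ \cite{BPS,BG}.
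Three disjoint sets cannot all have density $1/2$ at a point, so the spaces are two-sided.
Theorem \ref{MAIN} and Corollary \ref{STAB} now apply.
\end{proof}

In particular, $X_n$ may be collapsing closed Riemannian manifolds with normalized volume, bounded diameter and a common lower Ricci bound.
Then $\MS^n$ is the classical Mumford--Shah energy divided by the volume.

\subsection{A space on which the limit does not exist}

Let $X$ consist of three unit segments glued at an endpoint $o$, with the path distance, and write $r=d(\cdot,o)$.
Put $r_k:=2^{-k^2}$ for $k\ge0$.
Let $m$ be the length measure multiplied by the weight
\[
 \rho(r):=\begin{cases}1,&r_{k+1}<r\le r_k,\ k\text{ even},\\ 2,&r_{k+1}<r\le r_k,\ k\text{ odd}.\end{cases}
\]
Since $1\le\rho\le2$, this is a PI space. Let $u=j$ on the $j$-th leg, $j=1,2,3$.

\begin{theorem}\label{TRIPOD}
We have $\MS^-(u)=3/2$ and $\MS^+(u)=2$.
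Let $\varepsilon_k:=\sqrt{r_kr_{k+1}}$ and $\eta_k=0$.
Then the Gamma limit of $\AT^{\varepsilon_k}$ at $u$ is $3/2$ along even $k$, and is $2$ along odd $k$.
\end{theorem}

\begin{proof}
Each leg has perimeter one, since $\rho\ge1$ and $\rho=1$ on intervals arbitrarily close to $o$.
This gives the values of $\MS^\pm(u)$.
Note that $r_{k+1}\ll\varepsilon_k\ll r_k$.

Let $k$ be even.
Take $v_k=q(r/\varepsilon_k)$ with $q$ as in \eqref{PROF}, and let $u_k$ be a bounded Lipschitz function equal to $u$ for $r\ge s_0\varepsilon_k$ and to zero at $o$, linear in between.
The energy is $3\int_0^\infty W(s)\rho(\varepsilon_ks)\dd s$.
It tends to $3\int_0^\infty W\dd s\le3/2+3\delta$.
Together with Theorem \ref{MAIN}\,(i), this proves the first claim.

Let $k$ be odd, and let $(u_k,v_k)$ have bounded energy with $u_k\to u$.
Fix $\kappa\in(0,1)$.
For large $k$, at least two legs contain a point with $r\le1/2$ and $v_k\le\kappa$.
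Otherwise a subsequence of $u_k$ would be bounded in $H^1$ on an interval through $o$ on which $u$ jumps.

Consider such a leg, and let $p$ be the position of that point.
Since $\int(1-v_k)^2\dd m\le C\varepsilon_k$, there are points $a\in(r_k/2,r_k)$ and $b\in(1/2,1)$ where $v_k=1-o(1)$.
By \eqref{MM}, the energy per unit length is at least $\frac12\rho\,|\Phi(v_k)'|$.
If $p\ge a$, then $v_k$ descends to $\kappa$ and rises again between $a$ and $b$.
The energy on the leg is then at least $1-\Phi(\kappa)-o(1)$.

Suppose that $p<a$.
The oscillation of $v_k$ on $[0,r_{k+1}]$ is at most $C(r_{k+1}/\varepsilon_k)^{1/2}=o(1)$.
Hence $v_k$ rises from at most $\kappa+o(1)$ to $1-o(1)$ within $[r_{k+1},a]$, where $\rho=2$.
We obtain the same lower bound.

Adding over the two legs and letting $\kappa\to0$, we see that the lower limit of the energy is at least $2$.
The reverse inequality is Theorem \ref{MAIN}\,(ii).
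\end{proof}

\end{document}
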